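\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\rv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title{\boldmath Exact Structure Constants of Spacelike and Timelike\\ $\mathcal N=2$ Liouville Theory from the Bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the degenerate-field bootstrap of $\mathcal N=2$ Liouville theory at central charge $c=3+6/k$, for every real irrational $k$. Two BPS fields, whose null vectors are two cases of one formula, take the place of the missing self-duality. We show that their crossing equations, in all charge sectors, have exactly one meromorphic solution for the NS structure constants in superspace, up to normalizations. For $c>3$ this is the known coset expression, obtained here without any duality or action. The relative normalization of the neutral and charged sectors, recently tested numerically, is derived exactly. For $c<3$ the solution is new and gives the structure constants of timelike $\mathcal N=2$ Liouville theory.
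\end{abstract}

\section{Introduction}

The DOZZ formula \cite{DO,ZZ} follows from crossing symmetry of four-point functions with a degenerate insertion \cite{Teschner95}. The same equations have a different solution for $c\le1$, which gives the structure constants of timelike Liouville theory \cite{Zam,KP}. The timelike $\mathcal N=1$ constants were recently found in this way as well \cite{MNT,RZ}.

Less is known with $\mathcal N=2$ supersymmetry. For $c>3$, Hosomichi extrapolated the structure constants from Coulomb integrals \cite{Hosomichi}, building on \cite{FH}. He also gave the fusion rules of the basic degenerate fields and observed that Teschner's method can be applied to them; see also \cite{ASY}. M\"uhlmann and Zikopoulos \cite{MZ} obtained the constants from the mirror $SL(2,\mathbb R)/U(1)$ supercoset \cite{HK} and tested them to one loop. Tu \cite{Tu} assembled them in superspace and found numerically that crossing symmetry requires a relative weight $\kappa_f\simeq1$ between the charged and neutral sectors. Both recent papers take the formulas from the coset, and both leave the timelike theory open. As noted in \cite{Tu}, the algebraic constraints used there do not suffice to single out the coset answer.

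In this paper we solve the bootstrap problem for both signs of $c-3$, with three consequences.
\begin{enumerate}
\item For $c>3$, the formulas of \cite{Hosomichi,MZ,Tu} are the only solution of the degenerate crossing equations. This includes their dependence on the $U(1)$ charges and all superspace components.
\item The same equations force $\kappa_f=1$ exactly.
\item For $c<3$ there is again exactly one solution, which we give in closed form in \eqref{timelike}.
\end{enumerate}
The main step is a rank-four differential system that contains neutral and charged constants together and can be solved by an Euler transform. We do not prove crossing symmetry for four non-degenerate fields.

Several ingredients come from earlier work. Our integral representations are of the kind that relate $H_3^+$ correlators to bosonic Liouville theory \cite{RT,Ribault05}. In one charge sector we use the realization of the $\mathcal N=2$ algebra in the non-critical string \cite{GRS,BLNW}, with a screening operator familiar from inverse Hamiltonian reduction \cite{Adamovic}. The spin-dependent factor of the timelike neutral constant is the analogue of the structure constant of the non-rational $SU(2)$ model \cite{DP,JS}.

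Section~\ref{sec:setup} sets up the problem, and Section~\ref{sec:BPZ} derives the differential equations. Section~\ref{sec:results} states the solution, and Section~\ref{sec:crossing} proves that it satisfies crossing and is unique. Two integrals and the free-field realization are treated in the appendices.

\section{$\mathcal N=2$ super-Liouville Theory}\label{sec:setup}

\subsection{Vertex Observables}

Let $k$ be real and irrational, and let $c=3+6/k$. The theory is spacelike for $k>0$ and timelike for $k<0$. We rescale the supercurrents by $\sqrt{k/2}$, so that
\[
\{G^+_r,G^-_{r'}\}=k\Big(L_{r+r'}+\tfrac12(r-r')J_{r+r'}+\tfrac c6(r^2-\tfrac14)\delta_{r+r',0}\Big).
\]
An NS primary $V$ is labeled by a spin $j\in\mathbb C$ and a charge $q=(w,\lambda)\in\mathbb Z^2$, with
\begin{equation}
m=\frac{k\lambda+w}{2},\qquad \bar m=\frac{k\lambda-w}{2},\qquad h=\frac{m^2+j(1-j)}{k},\qquad Q=\frac{2m}{k}.
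\end{equation}
A bar on a label denotes its anti-holomorphic counterpart, and $\bar j=j$. Spins are generic unless stated otherwise. We set
\[
u=j+m,\qquad v=j-m,\qquad p=u(1-v),\qquad n=v(1-u).
\]
In the notation of \cite{Tu}, $k=b^2$, $u=b\alpha$ and $v=b\tilde\alpha$. Writing $g^\pm=G^\pm_{-1/2}$, we have $G^+_{1/2}g^-V=pV$ and $G^-_{1/2}g^+V=nV$. Charge conjugation acts by $V\to V^*=(j,-q)$, $G^\pm\to G^\mp$ and $\bar G^\pm\to-\bar G^\mp$.

For $x-\bar x\in\mathbb Z$ we write $[z]^x=z^x\bar z^{\bar x}$ and $\gamma[x]=\Gamma(x)/\Gamma(1-\bar x)$, and we write $\gamma(x)$ if $\bar x=x$. We will use
\begin{equation}\label{beta}
\begin{gathered}
\gamma[x]\gamma[1-x]=(-1)^{x-\bar x},\qquad \gamma[x+1]=-x\bar x\,\gamma[x],\\
\int d^2y\,[y]^{x-1}[1-y]^{x'-1}=\pi\frac{\gamma[x]\gamma[x']}{\gamma[x+x']}.
\end{gathered}
\end{equation}
Integrals over the plane are defined by analytic continuation in the exponents.

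Inside a correlator we display only the descendant operators. Thus $\vev{g_1^+g_2^-}$ has $g^+$ acting on $V_1(z_1)$ and $g^-$ acting on $V_2(z_2)$. A correlator is in \emph{sector} $\sigma\in\mathbb Z$ if the charges of its primaries obey $\sum Q=-\sigma$. Since $k$ is irrational, this means $\sum w=0$ and $\sum\lambda=-\sigma$, so both chiralities are in the same sector.

To keep track of the signs of spinning fields, we define reduced correlators by
\[
\rv{\cdots}=\vev{\cdots}/E,\qquad E=\prod_{a<b}(-1)^{w_a\lambda_b}[z_{ab}]^{2m_am_b/k}.
\]
The factor $E$ is single-valued and permutation symmetric, and it factorizes when two points collide. Unless another frame is specified, $z_1,z_2,z_3$ are the vertices of an equilateral triangle with $|z_{ab}|=1$. With $\Omega=z_{23}^{w_1}z_{31}^{w_2}z_{12}^{w_3}$, the structure constants in the sectors $0,+1,-1$ are defined by
\begin{equation}
\rv{1}=C_0,\qquad \rv{g_1^+\bar g_1^+}=\Omega^{-1}C_+,\qquad \rv{\bar g_1^-g_1^-}=\Omega\,C_-.
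\end{equation}
The neutral sector has three more independent constants, with $g_a^+g_b^-$ inserted in one or both chiralities \cite{Tu}. Finally, $B(V)$ is the coefficient of $\delta(j-j')$ in the reduced two-point function of $V$ and $V'^*$.

\subsection{Degenerate Fields}

Let $\chi$ be a holomorphic chiral primary with $j=m=-s/2$, and put $\theta=s/k$. Acting with $G^+_{1/2}$, $J_1$ and $L_1$ shows that
\begin{equation}\label{null}
\mathcal N=(L_{-1}+sJ_{-1})\,g^-\chi+s\theta\,G^-_{-3/2}\chi
\end{equation}
is singular exactly when $(s-1)(s-k)=0$. From now on $s\in\{1,k\}$ and $\mathcal N=0$. For $s=1$, applying $g^-$ also gives $G^-_{-3/2}g^-\chi=0$. The charge lattice contains the two fields
\[
\chi_k:\ (j,w,\lambda)=(-\tfrac k2,0,-1),\qquad \chi_1:\ (j,w,\lambda)=(-\tfrac12,-1,0),
\]
and their conjugates. The field $\chi_k$ is chiral on both sides. The field $\chi_1$ is chiral on the left and anti-chiral on the right. We denote the charge of $\chi_s$ by $\delta_s=(w_0,\lambda_0)$.

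The null vectors allow only the following channels \cite[Section 2.5]{Hosomichi}:
\begin{equation}\label{OPE}
\begin{aligned}
\chi_s(z)V(0)&\ni(-1)^{w_0\lambda}f_s^\pm(V)\,[z]^{h^\pm-h-h_\chi}\,V^\pm, & V^\pm&=(j\pm\tfrac s2,\,q+\delta_s),\\
(\bar g^-g^-\chi_k)(z)V(0)&\ni f^0(V)\,[z]^{k-2m}\,V^0, & V^0&=(j,\,q+2\delta_k).
\end{aligned}
\end{equation}
We call the last one the charged channel. It is absent for $\chi_1$.

\subsubsection*{Setting of the Problem}

We look for structure constants and OPE coefficients with the following properties.
\begin{itemize}
\item[(A1)] They are meromorphic in the spins, and the three-point functions are permutation symmetric. The functions $C_+$ and $B$ do not vanish identically. Neither does any degenerate OPE coefficient, at any charge.
\item[(A2)] For $\chi\in\{\chi_1,\chi_k,\chi_1^*,\chi_k^*\}$, the expansions of $\vev{\chi(z)V_1V_2V_3}$ in superconformal blocks around $z_1$, $z_2$ and $z_3$ define one single-valued function. This holds for all components in all sectors.
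\item[(A3)] The three-point function $\vev{\chi VV'}$ does not depend on which field is fused with $\chi$. That is, $f^\epsilon(V)B(V^\epsilon)=f^{-\epsilon}\big((V^\epsilon)^*\big)B(V)$ for $\epsilon=\pm,0$.
\end{itemize}
These are the usual assumptions of the analytic bootstrap.

\section{BPZ-type Equations}\label{sec:BPZ}

In this section correlators are holomorphic and not reduced. The chiral field $\chi$ sits at $z$ and carries the index $0$. We write $t_a=z-z_a$ and $\partial=\partial_z$, and $(a,b,c)$ is a permutation of $(1,2,3)$. By $G^\pm[\varphi]$ we mean the Ward identity from $\oint dy\,\varphi(y)G^\pm(y)$, where $\varphi$ is rational and grows at most linearly. The equations for an anti-chiral field follow by conjugation.

The Ward identities reduce all components to the eight in which $g^+$ may act on $V_1$, and $g^-$ may act on $\chi$ and on $V_2$. These lie in the sectors $+1,0,-1,-2$. In the frame $(z_1,z_2,z_3)=(0,1,\infty)$ we will repeatedly meet the function
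\[
\cU(z)=p_3-\frac{n_1}{z}+\frac{n_2}{z-1}.
\]

\subsection{The Sector $+1$}

The global $G^+$ identities give $\vev{g_a^+}=z_{bc}T$ for cyclic $(a,b,c)$. Applying $G^+[y-z_3]$ to $g_1^+g_0^-$ and to $g_1^+g_3^-$ gives
\[
X\equiv\vev{g_2^+g_1^+g_0^-}=(kt_3\partial-s)T,\qquad \vev{g_2^+g_1^+g_3^-}=p_3T.
\]
Next, $G^-[(y-z_1)(y-z_2)/(y-z)]$ applied to $g_2^+g_1^+$ gives
\[
t_1t_2\vev{g_2^+g_1^+G^-_{-3/2}}+(t_1+t_2)X+\Big(\frac{n_1z_{12}z_{31}}{t_1}+\frac{n_2z_{12}z_{23}}{t_2}+\frac{p_3z_{23}z_{31}}{t_3}\Big)T=0,
\]
where $G^-_{-3/2}$ acts on $\chi$. We insert both relations into $\vev{g_2^+g_1^+\mathcal N}=0$. In the frame $(0,1,\infty)$ the result is
\begin{equation}\label{ODEplus}
\partial^2T+\Big(\frac{2\theta m_1+1-\theta}{z}+\frac{2\theta m_2+1-\theta}{z-1}\Big)\partial T+\frac{\theta^2\,\cU}{z(z-1)}T=0.
\end{equation}
This is a Riemann equation with exponents $\theta v_a$ and $\theta(1-u_a)$ at each $z_a$. They belong to the channels $V_a^-$ and $V_a^+$, respectively.

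\subsection{The Sectors $-1$ and $-2$}

In the sector $-1$, let $R_0=\vev{g_0^-}$, $R_a=\vev{g_a^-}$ and $\sigma_{ab}=z_{ab}\vev{g_a^+g_b^-g_0^-}$. Then
\begin{align}
&R_0+\sum_aR_a=0,\qquad \sum_at_aR_a=0,\qquad \partial R_0+\theta\sum_a\frac{2m_aR_0+sR_a}{t_a}=0,\label{Ra}\\
&\sum_{b\ne a}\sigma_{ab}=-n_aR_0,\label{row}\\
&\sum_{a\ne b}\sigma_{ab}=(kt_b\partial-s)R_b-p_bR_0.\label{col}
\end{align}
The first line consists of the two global $G^-$ identities and $\vev{\mathcal N}=0$. The second is $G^-[y-z_a]$ applied to $g_a^+g_0^-$. The third is $G^+[y-z_b]$ applied to $g_b^-g_0^-$. Solving \eqref{Ra} gives
\begin{equation}\label{Rb}
R_b=-\frac{t_1t_2t_3}{z_{ab}z_{cb}}\Big[\frac{1}{s\theta}\Big(\partial+\sum_{d=1}^3\frac{2\theta m_d}{t_d}\Big)-\frac1{t_a}-\frac1{t_c}\Big]R_0.
\end{equation}

We also need the leading term of $R_0$ in the channels $V_1^\pm$. The exponent there is $\theta(\xi-2m_1)$, and \eqref{Ra} gives $R_1\simeq-\xi R_0/s$. The combination $R_0+R_1=-R_2-R_3$ is given by the OPE of the primaries. Hence
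\begin{equation}\label{desc}
R_0\simeq\frac{s}{s-\xi}\;f_s^\pm\,t_1^{\theta(\xi-2m_1)}\vev{g_1^-}_{V_1^\pm V_2V_3},\qquad
\xi=\begin{cases}u_1&\text{for }V_1^-,\\ 1-v_1&\text{for }V_1^+.\end{cases}
\end{equation}

\paragraph{The case $s=1$.}
Apply $G^-[(y-z_a)(y-z_c)/(y-z)]$ to $g_a^+g_0^-$ and use $G^-_{-3/2}g^-\chi=0$. This gives $\sigma_{ab}=-n_a\frac{t_bz_{ac}}{t_az_{bc}}R_0$. In the frame $(0,1,\infty)$, equation \eqref{col} with $b=3$ becomes
\begin{equation}\label{ODEminus}
k\partial\Big[z(z-1)\Big(k\partial+\frac{2m_1-1}{z}+\frac{2m_2-1}{z-1}\Big)R_0\Big]+\cU R_0=0.
\end{equation}
This is again a Riemann equation with exponents $\theta v_a$ and $\theta(1-u_a)$.

\paragraph{The case $s=k$.}
We apply the same test function to $g_a^+g_b^-$. Then $\vev{g_a^+g_b^-\mathcal N}=0$ reads
\begin{equation}\label{dsigma}
\Big(\partial+\sum_d\frac{2m_d}{t_d}-\frac k{t_b}-\frac k{t_c}\Big)\sigma_{ab}+\frac{kn_az_{ab}z_{ac}}{t_a^2t_c}R_b=0.
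\end{equation}
With $\omega=\prod_at_a^{2m_a-k}$, the general solution of \eqref{row} is
\[
\omega R_0=I_0,\qquad \omega\sigma_{ab}=-n_a\frac{z_{ac}}{z_{bc}}(I_0+z_{ab}I_a).
\]
Equation \eqref{Rb} becomes $\omega R_b=-\frac{t_at_c}{z_{ab}z_{cb}}(I_0+t_b\partial I_0/k)$. Equation \eqref{dsigma} and the sum over $b$ of \eqref{col}$/t_b$ then form a system of rank four:
\begin{equation}\label{rank4}
t_a\partial I_a=\partial I_0-kI_a,\qquad
(1-k)\partial I_0=\sum_b\frac1{t_b}\Big[(u_b-k)(1-v_b-k)I_0+\omega\sum_{a\ne b}\sigma_{ab}\Big].
\end{equation}
We claim that it is solved by the Euler transforms
\begin{equation}\label{euler}
I_0=\int dy\,(y-z)^{-k}\Phi(y),\qquad I_a=\int dy\,(y-z)^{-k}\frac{\Phi(y)}{y-z_a},
\end{equation}
where $\Phi$ solves the Riemann equation with exponents $u_a-1$ and $-v_a$, and $\Phi\sim y^{k-2}$ at infinity.

The first equation in \eqref{rank4} holds by partial fractions. For the second it suffices to check \eqref{col}. By symmetry and M\"obius covariance we may take $b=3$ in the frame $(0,1,\infty)$. There \eqref{col} reads $\mathcal L_zI_0+p_3I_0-n_1I_1+n_2I_2=0$, with
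\[
\mathcal L_z=z(z-1)\partial^2+\big[(1+k-2m_1)(z-1)+(1+k-2m_2)z\big]\partial.
\]
Using $\sum_am_a=k$, one finds $\mathcal L_z(y-z)^{-k}=\mathcal M_y(y-z)^{-k}$, where
\[
\mathcal M_y=y(y-1)\partial_y^2+\big[2m_1(y-1)+2m_2y\big]\partial_y+k(k-1-2m_3).
\]
Integration by parts leaves the condition $(\mathcal M_y^\dagger+\cU(y))\Phi=0$. This is the stated Riemann equation, which proves the claim.

In the sector $-2$ only $s=k$ contributes. We combine $\vev{g_1^-\mathcal N}=0$ with $G^-[(y-z_2)(y-z_3)/(y-z)]$ applied to $g_1^-$. The result is a first-order equation, solved by
\begin{equation}\label{rank1}
\vev{g_1^-g_0^-}\propto\prod_at_a^{k-2m_a}.
\end{equation}

\subsection{Monodromy}

\begin{lemma}\label{rigid}
For generic spins, \eqref{ODEplus}, \eqref{ODEminus} and \eqref{rank4} have irreducible monodromy. Hence in each of these sectors the holomorphic and anti-holomorphic equations have at most one common single-valued solution, up to scale.
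\end{lemma}

\begin{proof}
For the Riemann equations irreducibility is classical, so consider \eqref{rank4}. Near $z_1$ the vector $(I_0,t_1I_1,I_2,I_3)$ obeys a Fuchsian system. The residue rows of $I_0,I_2,I_3$ are proportional, so the residue has rank at most two. By \eqref{euler} it has the eigenvalues $u_1-k$ and $1-v_1-k$. Therefore the monodromy is diagonalizable, and there are two holomorphic solutions. They are fixed by the values of $I_0$ and $\omega\sigma_{23}$ at $z_1$, and they are the blocks of the charged channel. The same holds at $z_2$ and $z_3$. At infinity the residue is the scalar $-k$.

Suppose there is a proper nonzero invariant subspace. On it the determinants of the four monodromies multiply to one. Since the spins are generic, at each $z_a$ the subspace contains either both singular solutions or neither. So each of the three monodromies is trivial on the subspace or on the quotient. On one of these two spaces, two of them are trivial. The third is then a scalar $e^{\pm2\pi ik}$, which is not among its eigenvalues. This contradiction proves irreducibility, and the last statement follows from Schur's lemma.
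\end{proof}

\section{$\mathcal N=2$ Liouville Structure Constants in Superspace}\label{sec:results}

\subsection{The Solution}

In terms of the function $\Upsilon_b$ of \cite{ZZ}, define
\[
Y_k(x)=k^{-\frac{x(x-k-1)}{2k}}\,\Upsilon_{\sqrt k}\big(x/\sqrt k\big)\quad(k>0),\qquad
Y_k(x)=\frac{1}{Y_{-k}(1-x)}\quad(k<0).
\]
Let $K=|k|$, $K_k=K$ and $K_1=1$. For both signs of $k$, the function $Y=Y_k$ obeys
\begin{equation}\label{shift}
Y(x+s)=K_s^{1-2x}\gamma(\theta x)\,Y(x),\qquad Y(k+1-x)=Y(x).
\end{equation}
No other property of $Y$ enters the proof. With $j_{123}=j_1+j_2+j_3$, set
\[
A_0=j_{123}-1,\quad A_a=j_{123}-2j_a,\quad D_x=\prod_{\alpha=0}^3\frac1{Y(A_\alpha+x)},\quad d_s(j)=K_s^{4j-2}\gamma\big(\theta(1-2j)\big),
\]
and let $F$ be the integral of \cite{FH,Hosomichi},
\[
F=\frac1{\pi^2}\int d^2x\,d^2\tau\,[x]^{-u_1}[1-x]^{-u_2}[\tau]^{-v_1}[1-\tau]^{-v_2}|x-\tau|^{2j_{123}-4}.
\]

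\begin{theorem}
For every real irrational $k$, conditions (A1)--(A3) are solved by
\begin{equation}\label{main}
\begin{gathered}
C_0=K^{3-2j_{123}}D_k\,F,\qquad C_+=K^kD_{k/2}\prod_a\gamma[1-v_a],\qquad C_-=K^kD_{k/2}\prod_a\gamma[1-u_a],\\
B=\frac{\gamma[1-v]}{\gamma[u]\,Y(2j-1)Y(1-2j)}.
\end{gathered}
\end{equation}
The other neutral components are obtained by applying the rule
\begin{equation}\label{top}
z_{ab}\rv{g_a^+g_b^-}=-v_au_b\,C_0\big|_{m_a\to m_a-1,\ m_b\to m_b+1}
\end{equation}
in each chirality separately. The OPE coefficients are
\begin{equation}\label{fs}
\begin{gathered}
f_s^-=d_s(j),\qquad f_1^+=v\bar u\,d_1(1-j),\qquad f_k^+=\frac{\gamma[1-v]}{\gamma[1-v-k]}\,d_k(1-j),\\
f^0=K^k\gamma(1+k)\frac{\gamma[u-k]}{\gamma[u]},
\end{gathered}
\end{equation}
together with their charge conjugates. Every solution of (A1)--(A3) is obtained from this one by changing the normalization of the fields and multiplying $B$ by a constant.
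\end{theorem}

\subsection{The Spacelike and Timelike Cases}

For $k=b^2>0$, the constant $C_0$ equals the neutral constant of \cite{Tu}, up to one factor for each field. The definition of $Y$ gives
\[
\frac{K^kD_{k/2}}{K^{3-2j_{123}}D_k}=b^{\,2j_{123}+b^2-3}\prod_{\alpha=0}^3\frac{\Upsilon_b(A_\alpha/b+b)}{\Upsilon_b(A_\alpha/b+b/2)}.
\]
The power of $b$ is exactly the ratio $r(b)/\tilde r(b)$ of the normalization factors in \cite{Tu}. The additional factor $2/b^2$ there undoes our rescaling of the supercurrents. The remaining signs reflect conventions for cocycles and for the ordering of the $z_{ab}$ and of the fermions. Thus \eqref{main} is the solution with $\kappa_f=1$. By the theorem, no other weight of $C_+C_-$ relative to $C_0^2$ is crossing symmetric.

For $k=-K<0$ the theorem gives the timelike structure constants
\begin{equation}\label{timelike}
\boxed{\begin{aligned}
C_0&=K^{3-2j_{123}}\,F\,\prod_{\alpha=0}^3Y_K(A_\alpha),\\
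C_\pm&=K^{-K}\prod_{\alpha=0}^3Y_K\big(A_\alpha+\tfrac K2\big)\prod_{a=1}^3\frac{\Gamma(1-j_a\pm m_a)}{\Gamma(j_a\mp\bar m_a)},\\
B&=Y_K(2j)\,Y_K(2-2j)\,\frac{\gamma[1-j+m]}{\gamma[j+m]}.
\end{aligned}}
\end{equation}
As in the bosonic timelike theory, the $\Upsilon$ functions now appear in the numerator.

\section{Crossing Symmetry}\label{sec:crossing}

We first verify (A2) and (A3), and then prove uniqueness. The data \eqref{main}--\eqref{fs} are invariant under charge conjugation, so it suffices to treat $\chi_1$ and $\chi_k$. In each sector we exhibit a single-valued solution that is symmetric in the three legs, and we expand it around $z_1$.

\subsection{The Charged Structure Constants}\label{sec:charged}

After division by $E$, the Riemann equations of Section~\ref{sec:BPZ} have the exponents $\theta j_a$ and $\theta(1-j_a)$ in both chiralities. Their single-valued solution is
\[
\cG_s(z)=\frac{N_s}{\pi}\prod_a|t_a|^{2\theta j_a}\int d^2\tau\,|\tau-z|^{-2e_0}\prod_a|\tau-z_a|^{2e_a-2},
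\]
where $e_\alpha=\theta\big(A_\alpha+\frac{k-s}2\big)$ and $N_s=K_s^{3-2j_{123}}\gamma(e_0)D_{(k+s)/2}$. As $z\to z_1$, the integral has a regular term $\pi\gamma(e_1-e_0)\gamma(e_2)\gamma(e_3)$. It also has a term $\pi\gamma(e_0-e_1)\gamma(e_1)\gamma(1-e_0)|t_1|^{2(e_1-e_0)}$. Since $e_1-e_0=\theta(1-2j_1)$, equation \eqref{shift} gives
\begin{equation}\label{Gexp}
\cG_s\simeq d_s(j_1)D_{k/2}(j_1-\tfrac s2,j_2,j_3)|t_1|^{2\theta j_1}+d_s(1-j_1)D_{k/2}(j_1+\tfrac s2,j_2,j_3)|t_1|^{2\theta(1-j_1)}.
\end{equation}
The four-point functions in the sectors of rank two are
\begin{align*}
\chi_k,\ \sigma=+1:&& \rv{g_1^+\bar g_1^+}&=K^k\,\Omega^{-1}\prod_a\gamma[1-v_a]\;\cG_k,\\
\chi_1,\ \sigma=+1:&& \rv{g_1^+\bar g_0^+}&=-K^k\,z_{23}\,\Omega^{-1}\prod_a\gamma[1-v_a]\;\cG_1,\\
\chi_1,\ \sigma=-1:&& \rv{\bar g_1^-g_0^-}&=K^k\,\bar z_{23}\,\Omega\prod_a\gamma[1-u_a]\;\cG_1.
\end{align*}
For the first line, \eqref{Gexp} gives $f_k^\pm C_+$ directly. For the other two lines, \eqref{desc} and its conjugate multiply $f_1^\pm C_\sigma$ by the first row of the following table. The second row is the change of $\gamma[1-v_1]$ or $\gamma[1-u_1]$ under $V_1\to V_1^\pm$.
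\[
\begin{array}{c|cc|cc}
&\sigma=+1,\ V_1^-&\sigma=+1,\ V_1^+&\sigma=-1,\ V_1^-&\sigma=-1,\ V_1^+\\\hline
\text{descendant factor}&1/(1-\bar v_1)&1/\bar u_1&1/(1-u_1)&1/v_1\\
\text{change of }\gamma&\bar v_1-1&-1/v_1&1-u_1&1/\bar u_1
\end{array}
\]
Multiplying each column by $f_1^\pm$ reproduces \eqref{Gexp}, with the stated overall signs.

In the sector $-2$ of $\chi_k$ there is only the block \eqref{rank1}. Its coefficient is
\[
f^0(V_1)\,C_-(V_1^0,V_2,V_3)=K^{2k}\gamma(1+k)D_{k/2}\prod_a\gamma[1-u_a],
\]
which is symmetric in the three legs, as required.

\subsection{The Neutral Structure Constants}\label{sec:neutral}

The following identity is proved in Appendix~\ref{app:int}.

\begin{lemma}\label{key}
If $\sum m_a=\sum\bar m_a=0$ and $m_a-\bar m_a\in\mathbb Z$, then
\[
\Omega\int d^2y\prod_a[y-z_a]^{m_a-1}\,\cG_k(y)=\pi\,C_0\prod_a\gamma[u_a].
\]
\end{lemma}

Consider $\chi_k$ in the sector $-1$. By \eqref{euler}, a single-valued solution is
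\begin{equation}\label{sol4}
\rv{\bar g_0^-g_0^-}=\frac{K^k\gamma(1+k)}{\pi}\,\Omega\prod_a\gamma[1-u_a][t_a]^{k-m_a}\int d^2y\,|y-z|^{-2k}\prod_a[y-z_a]^{m_a-1}\,\cG_k(y).
\end{equation}
The component $\sigma_{ab}$ is obtained by inserting $-n_a\frac{(y-z_b)z_{ac}}{(y-z_a)z_{bc}}$ in the integral. As $z\to z_1$, two regions contribute.

The region $y-z_1\sim t_1$ gives the singular terms. By \eqref{beta}, each term of \eqref{Gexp} is multiplied by
\[
\gamma(1+k)\frac{\gamma[\xi]\gamma(1-k)}{\gamma[\xi+1-k]}=\frac{k^2}{(k-\xi)(k-\bar\xi)}\cdot\frac{\gamma[\xi]}{\gamma[\xi-k]},
\]
with $\xi$ as in \eqref{desc}. The first factor is the descendant factor \eqref{desc} of the two chiralities. For $\xi=u_1$, the second factor turns $\gamma[1-u_1]$ into $\gamma[1-u_1+k]$. For $\xi=1-v_1$, it turns $d_k(1-j_1)$ into $f_k^+$. The coefficients are therefore $f_k^\pm(V_1)\,C_-(V_1^\pm,V_2,V_3)$.

The regular term is found by setting $z=z_1$ inside the integral, which replaces $m_1$ by $m_1-k$. By Lemma~\ref{key}, its coefficient is
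\[
K^k\gamma(1+k)\frac{\gamma[u_1-k]}{\gamma[u_1]}\,C_0(V_1^0,V_2,V_3)=f^0(V_1)\,C_0(V_1^0,V_2,V_3).
\]
The accompanying phase $[z_{12}]^{-m_2}[z_{13}]^{-m_3}$ is the change of $E$ in the charged channel.

In Lemma~\ref{key}, the insertion for $\sigma_{ab}$ is $n_a$ times the holomorphic shift $m_a\to m_a-1$, $m_b\to m_b+1$. This shift multiplies $\prod\gamma[u]$ by $u_b/(u_a-1)$, which gives exactly \eqref{top}. So all four neutral constants appear with the right coefficient, and (A2) holds in this sector.

\subsection{The Relative Normalization}\label{sec:relative}

It remains to treat the sector $0$. Let $\cV_j$ be Virasoro primaries of weight $(j+\frac k2)(1-j+\frac k2)/k$ at central charge $13+6k+6/k$. Let $U_s=\cV_{-(k+s)/2}$ be the two level-two degenerate fields. By \eqref{Gexp}, the data
\[
\vev{\cV_{j_1}\cV_{j_2}\cV_{j_3}}=D_{k/2},\qquad U_s\times\cV_j=d_s(j)\,\cV_{j-s/2}+d_s(1-j)\,\cV_{j+s/2}
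\]
solve the bosonic degenerate crossing equations, with $\vev{U_s\cV\cV\cV}=\prod_a|t_a|^s\,\cG_s$. Up to normalization, they are the data of spacelike ($k>0$) or timelike ($k<0$) bosonic Liouville theory. We use the standard fact that their correlators with three generic and two degenerate fields are single-valued and channel independent \cite{Teschner95,Zam,RibaultRev}. These correlators are finite sums of blocks, and changes of channel involve only four-point functions with a degenerate field.

Appendix~\ref{app:free} realizes the $\mathcal N=2$ algebra by this Virasoro algebra, a free boson and a ghost system, with a screening current $S$. There $V$ is represented by $\gamma[1-v]\cV_j$ times free fields, and $\chi_s$ by $U_s$ times free fields. We use three consequences.
\begin{itemize}
\item Without screening, the three-point function is proportional to $C_+$. The unscreened OPE coefficients then solve the equations of the sector $+1$, so they are $f_s^\pm$, up to the normalization of $\chi_s$.
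\item With one insertion of $\frac1\pi\int d^2y\,S\bar S$, the three-point function is $C_0$, with components \eqref{top}. This follows from the conjugate of Lemma~\ref{key}.
\item With one such insertion, $\vev{\chi_sV_1V_2V_3}$ is single-valued and permutation symmetric. It obeys all Ward identities and null-vector equations of the sector $0$.
\end{itemize}
For $\chi_k$, the lowest component of this four-point function is
\begin{equation}\label{sol5}
\rv{1}=\frac{\Omega^{-1}}{\pi}\prod_a\gamma[1-v_a]\,|t_a|^{-k}\int d^2y\,|y-z|^k\prod_a[y-z_a]^{-m_a-\frac k2-1}\vev{U_k(z)U_k(y)\cV_{j_1}\cV_{j_2}\cV_{j_3}}.
\end{equation}

Let $z\to z_1$. In the region where $y$ stays away from $z_1$, we obtain the unscreened OPE times the screened three-point function. These are the channels $V_1^\pm$, with coefficients $f_s^\pm C_0$. In the region $y-z_1=t_1\eta$ with $\eta$ finite, we obtain a screened OPE times the unscreened three-point function. This is a charged channel. By \eqref{OPE}, it can occur only for $s=k$ and with unchanged spin. The proof for $\chi_1$ is therefore complete.

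For $\chi_k$, let $\mathcal W(\eta)$ be the coefficient of $\cV_j$ in $U_k(1)U_k(\eta)\cV_j(0)$. The second region of \eqref{sol5} contributes
\[
\frac{\mathcal I}{\pi}\,\Omega^{-1}D_{k/2}\prod_a\gamma[1-v_a]\;[t_1]^{k+1-m_1}[z_{12}]^{-m_2}[z_{13}]^{-m_3}.
\]
Here $\mathcal I$ depends only on the labels of $V_1$, and it is evaluated in Appendix~\ref{app:int}:
\begin{equation}\label{Ical}
\mathcal I=\int d^2\eta\,[\eta]^{-m-\frac k2-1}|1-\eta|^k\,\mathcal W(\eta)
=\frac{\pi K^{2k}\gamma(1+k)}{n^0\bar n^0}\,\frac{\gamma[u-k]}{\gamma[u]}\,\frac{\gamma[1-v-k]}{\gamma[1-v]}.
\end{equation}
The quantity $n^0=(v+k)(1+k-u)$ is the value of $n$ for $V^0$.

On the other hand, acting with $\bar G^-_{1/2}G^-_{1/2}$ on $\chi_k(z)V(0)$ and comparing with \eqref{OPE} gives
\[
\chi_k(z)V(0)\ni\frac{f^0}{n^0\bar n^0}\,[z]^{k+1-2m}\,g^+\bar g^+V^0.
\]
So the required coefficient is $\Omega^{-1}f^0(V_1)\,C_+(V_1^0,V_2,V_3)/(n^0\bar n^0)$. By \eqref{main} and \eqref{fs}, it agrees with \eqref{Ical}. This completes the proof of (A2).

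The origin of the relative normalization is now visible. Suppose that $K^k$ in $C_\pm$ is replaced by a constant $\beta$. Section~\ref{sec:neutral} then requires $f^0$ to be proportional to $\beta$, while \eqref{Ical} requires it to be proportional to $K^{2k}/\beta$. Hence $\beta^2=K^{2k}$.

\subsection{The Two-Point Function}

By \eqref{shift}, the spin-dependent part of $B$ changes under $j\to j-\frac s2$ by the factor $d_s(1-j+\frac s2)/d_s(j)$. Under $V\to V^-$, the part $\gamma[1-v]/\gamma[u]$ changes by $\gamma[u]/\gamma[u-k]$ for $s=k$, and by $(1-u)(1-\bar v)$ for $s=1$. These are the charge-dependent factors of $f_s^+((V^-)^*)$. This proves (A3) for $\epsilon=-$, and the condition for $\epsilon=+$ is equivalent to it. For $\epsilon=0$, both sides divided by $B(V)$ equal $K^k\gamma(1+k)\gamma[1-v-k]/\gamma[1-v]$.

\subsection{Uniqueness}

Take any solution of (A1)--(A3). Let $Z_\pm$ be the ratios of its charged constants to ours, and let $\rho$ denote the ratios of the OPE coefficients. In the sectors covered by Lemma~\ref{rigid}, each of its four-point functions is a multiple of ours.

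\emph{Step 1: $C_+$.} In the sector $+1$, for both values of $s$, this says that
\begin{equation}\label{ratio}
\rho_s^\epsilon(V_a)\,Z_+(V_a^\epsilon,V_b,V_c)\quad\text{is independent of }\epsilon=\pm\text{ and of }a.
\end{equation}
Comparing the two signs, the factor by which $Z_+$ changes under $j_1\to j_1+s$ does not depend on $V_2$ and $V_3$. Hence $Z_+(V_1,V_2,V_3)/Z_+(V_1,V_2',V_3')$ is meromorphic in $j_1$ with periods $1$ and $k$, and so it is independent of $j_1$. By symmetry, $Z_+$ is a product of one factor for each field and a function of the charges. We absorb these factors in the normalization of the fields.

Now \eqref{ratio} shows that $\rho_s^\epsilon(V)=\rho_s(q)$ depends only on the charge. It also gives the change of $Z_+$ when the charge $\delta_s$ is moved from one leg to another. Move $\delta_1$ from leg 1 to leg 2 and $\delta_k$ from leg 1 to leg 3, in either order. Equality of the two results means
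\[
\rho_1(q)\,\rho_k(q+\delta_1)=\rho_k(q)\,\rho_1(q+\delta_k).
\]
Since $\delta_1$ and $\delta_k$ are a basis of $\mathbb Z^2$, we can write $\rho_s(q)=N(q)/N(q+\delta_s)$. After absorbing $N$ as well, $\rho_s^\pm=1$ and $Z_+$ is a nonzero constant.

\emph{Step 2: the neutral constants.} Consider $\chi_k^*$ in the sector $+1$, which is the conjugate of Section~\ref{sec:neutral}. The singular terms at the three points show that its ratios $\rho^\pm$ are equal and constant. The regular term at $z_1$ then shows that all four neutral constants are ours times a common nonzero factor $Z_0$, which depends only on the first field. The regular term at $z_2$ shows that $Z_0$ depends only on the second field. So $Z_0$ is constant.

\emph{Step 3: $C_-$.} For $\chi_k$ in the sector $-1$ we get $\rho^0(V_a)Z_0=Z_-(V_b^\pm,V_a,V_c)$ and $\rho^0(V_a)=\rho^0(V_b)$. Hence $\rho^0$ and $Z_-=\rho^0Z_0$ are constant.

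\emph{Step 4: the relative normalization.} For $\chi_k$ in the sector $0$, subtract $Z_0$ times our four-point function. In each of the three expansions, what remains is the charged term multiplied by $\rho^0Z_+-Z_0$. If this number were nonzero, the three charged blocks would be proportional. Their lowest component divided by $\prod_at_a^{k+1-2m_a}$ would then be a nonzero entire function. But the block is single-valued near infinity, while this product grows like $z^{2k+3}$ with $2k\notin\mathbb Z$. This is a contradiction, so
\[
Z_+Z_-=Z_0^2.
\]
The rescaling $V\to\tau^\lambda V$ multiplies $C_\pm$ by $\tau^{\mp1}$. Together with a constant rescaling of all $V$, it sets $Z_+=Z_0=Z_-=1$. The equations of the sector $+1$ and $-1$ then fix the OPE coefficients of all four degenerate fields, up to the normalization of these fields.

\emph{Step 5: $B$.} By (A3), the ratio of the two-point functions is invariant under $V\to V^\pm$ for both values of $s$. It therefore has periods $1$ and $k$ in $j$, and it does not depend on the charge. So it is constant, and the theorem is proved.\hfill$\square$

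\section{Discussion}\label{sec:discussion}

The fields $\chi_1$ and $\chi_k$ play the roles of the two degenerate fields of the bosonic theory, although no symmetry exchanges them. They shift the spin by incommensurate amounts, and their charges generate the lattice. The charged channel of $\chi_k$ then ties all the structure constants together. For $c>3$ this derives the coset formulas within the $\mathcal N=2$ algebra, so the agreement is evidence for mirror symmetry and not a consequence of it.

\paragraph{Non-degenerate correlators}
Any theory obeying (A1)--(A3) must have the constants \eqref{main}. We have not shown that they give crossing-symmetric four-point functions of generic fields. For $c>3$ this is supported by the numerical tests of \cite{Tu}. For $c<3$ one must first find the integration contour and any discrete contributions, which we leave open.

\paragraph{$\mathcal N=2$ minimal strings}
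The theories at $k$ and $-k$ have total central charge $6$. At equal $(j,m,\bar m)$, their weights and $U(1)$ charges add up to zero. By \eqref{main} and \eqref{timelike}, the functions $Y$ cancel in the product of the two charged constants. In the product of the two neutral constants they reduce to gamma functions. This parallels the bosonic case and supplies the three-point data for the string theory suggested in \cite{Tu}.

\appendix

\section{Two Integrals}\label{app:int}

\paragraph{Proof of Lemma~\ref{key}.}
The product $\prod[(y-z_a)z_{bc}]^{m_a}$ over cyclic $(a,b,c)$ is M\"obius invariant. In the frame $(0,1,\infty)$ it equals $(-1)^{w_3}[y]^{m_1}[1-y]^{m_2}$. The left side of the lemma is therefore
\[
(-1)^{w_3}\frac{N_k}{\pi}\int d^2\tau\,|\tau|^{2A_1-2}|1-\tau|^{2A_2-2}H(\tau),\qquad
H=\int d^2y\,[y]^{u_1-1}[1-y]^{u_2-1}|y-\tau|^{-2A_0}.
\]
We use the complex form of Euler's transformation,
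\begin{multline*}
H=(-1)^{w_3}\gamma(1-A_0)\prod_a\gamma[u_a]\;[\tau]^{u_1-A_0}[1-\tau]^{u_2-A_0}\\
\times\int d^2x\,[x]^{-u_1}[1-x]^{-u_2}|x-\tau|^{2A_0-2}.
\end{multline*}
Both sides are single-valued solutions of the same irreducible hypergeometric equations. By \eqref{beta}, both have the regular term $\pi\gamma[u_1-A_0]\gamma[u_2]/\gamma[1-u_3]$ at $\tau=0$, so they are equal. Since $A_a-1+u_a-A_0=-v_a$, the remaining double integral is $\pi^2F$. Finally, $N_k\gamma(1-A_0)=K^{3-2j_{123}}D_k$, which proves the lemma.

\paragraph{Derivation of \eqref{Ical}.}
By the BPZ equation, $|\eta|^{-k}|1-\eta|^k\mathcal W$ solves a Riemann equation. Its exponents are $(j,1-j)$ at $0$ and $(0,1+2k)$ at $1$, and it grows like $\eta^{k+j}$ or $\eta^{k+1-j}$ at infinity. Hence
\[
|\eta|^{-k}|1-\eta|^k\mathcal W=\frac{N'}{\pi}|\eta|^{2j}\int d^2\tau\,|\tau|^{-2k-2}|1-\tau|^{2(2j+k-1)}|\tau-\eta|^{2(1+k-2j)}.
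\]
The coefficient of $|\eta|^{2j}$ must be $d_k(j)\,d_k(1-j+\frac k2)$, which gives
\[
N'=K^{2k}\,\frac{\gamma(1+k)\,\gamma(2j-1-k)}{\gamma(2j+k)}.
\]
The coefficient of $|\eta|^{2-2j}$ is then $d_k(1-j)\,d_k(j+\frac k2)$, as it should be. Integrating first over $\eta$ and then over $\tau$ with \eqref{beta}, we find
\[
\mathcal I=\pi N'\,\frac{\gamma[v]\,\gamma(2+k-2j)}{\gamma[2+k-u]}\cdot\frac{\gamma[1-u]\,\gamma(2j+k)}{\gamma[1+k+v]}.
\]
The first two identities in \eqref{beta} turn this into \eqref{Ical}.

\section{The Free-Field Realization}\label{app:free}

Let $T_V$ be the Virasoro current of Section~\ref{sec:relative}. Take a current $I$ with $I(z)I(0)\sim k/(2z^2)$, and let $e_\mu$ be its vertex operators, with $I_0=\mu$. Take ghosts with $\sfb(z)\sfc(0)\sim1/z$. The normal-ordered fields
\[
\begin{gathered}
G^+=\sfb,\qquad J=\sfb\sfc+\tfrac2kI,\\
G^-=\sfc\big(kT_V+I^2+(k+1)\partial I\big)+k\,\sfb\sfc\partial\sfc+2I\partial\sfc+(\tfrac k2+1)\partial^2\sfc
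\end{gathered}
\]
generate the $\mathcal N=2$ algebra with $c=3+6/k$ \cite{GRS,BLNW}. The ghosts have weights $(\frac32,-\frac12)$, and $e_\mu$ has weight $\mu^2/k-\mu$. The holomorphic parts of our fields are
\[
V\propto\sfc\,\cV_j\,e_{m+k/2},\qquad \chi=U_s\,e_{-s/2},\qquad S=\sfb\,U_k\,e_{-k/2}.
\]
For the boson correlators we use the symmetric form $E$, with $\lambda$ replaced by $\lambda+1$ for each generic field. For three generic fields this gives $E\,\Omega^{-1}$.

\paragraph{The null vector vanishes.}
The vector \eqref{null} is annihilated by $\sfb_r$ for $r\ge\frac12$ and has ghost number one. It is therefore $\sfc$ times a state without ghosts. The modes $J_{n>0}$ exclude oscillators of $I$. The modes $L_{n>0}$ then make this state the level-two Virasoro singular vector of $U_s$, which is zero.

One unit of spectral flow maps the chiral module with $s=1$ to the anti-chiral one. It sends $g^-\chi$ to the anti-chiral primary and $\chi$ to its $g^+$ descendant. Hence the anti-holomorphic part of $\bar g^+\chi_1$ is realized by $\bar\sfb\,\bar U_1\,\bar e_{1/2}$, and its null vector vanishes as well.

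\paragraph{$S$ is a screening current.}
It is a Virasoro primary of weight one, and it has regular OPEs with $G^+$ and $J$. Write $e=e_{-k/2}$. By Wick's theorem, the simple pole of $G^-(z)S(0)$ is
\[
\big(kL^V_{-2}+I_{-1}^2-I_{-2}\big)U_ke-k\,\partial(\sfb\sfc\,U_ke)=\partial\big(U_k\partial e-\partial U_k\,e-k\,\sfb\sfc\,U_ke\big),
\]
where we used $kL^V_{-2}U_k=-\partial^2U_k$ and $\partial^2e=(I_{-1}^2-I_{-2})e$. This is a total derivative, so $\int d^2y\,S\bar S$ preserves the Ward identities.

No contact term arises at $y=z$. In the channels where the exponents of $S(y)$ near the degenerate field are integers, its OPE with $\chi$ and with $\sfb U_1e_{1/2}$ is regular. So $\oint S$ annihilates their modules, and no simple pole occurs in either chirality.

\paragraph{Neutral components.}
Consider the screened three-point function with $g_b^-$ inserted, together with $G^+(x)=\sfb(x)$. As a function of $x$, the integrand has a double pole of strength $p_b$ at $z_b$ and simple poles at $z_a$ and $z_c$. It vanishes at $x=y$ and decays like $x^{-3}$. These properties fix it. Its residue at $z_a$ shows that $z_{ab}\vev{g_a^+g_b^-}$ corresponds to the insertion
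\[
-p_b\frac{(y-z_a)z_{bc}}{(y-z_b)z_{ac}}.
\]
This is the conjugate of the insertion in Section~\ref{sec:neutral}, and it again gives \eqref{top}.

\end{document}
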